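\documentclass[aps,prb,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\Qs}{Q^{-1}_{\rm spin}}
\newcommand{\ov}{\overline}
\begin{document}

\title{Upper Limit on the Internal Friction of Spins in Amorphous Silicon
in Any Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxational internal friction of randomly placed spins with a
decreasing, convex exchange interaction is shown to be at most
$\frac45 n\kB\theta/G$ at every temperature and magnetic field, where $n$
is the spin density, $\theta$ the Weiss temperature, and $G$ the shear
modulus. The coefficient is optimal, and the result extends to clusters.
With published spin densities and a generous range for the exchange, the
limit is below 0.4\% of the damping of the e-beam amorphous silicon film
for which measurements up to 6~T gave 8\%.
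\end{abstract}
\pacs{71.23.Cq, 62.40.+i}
\maketitle

At helium temperatures nearly all glasses damp elastic waves by an amount
that hardly depends on temperature~\cite{pohl}. The tunneling
model~\cite{phillips,anderson,jaeckle} ascribes this plateau to atoms that
move between two nearly equivalent positions. Amorphous silicon
({\it a}-Si) is an important test of that picture, since it shows the
plateau in spite of its rigid network~\cite{liupohl}, and since the plateau
can be lowered by two orders of magnitude by growing the film on a hot
substrate~\cite{liu14,queen}.

Evaporated {\it a}-Si also contains several times $10^{18}$ dangling bonds
per cm$^3$, and their spins have low-energy excitations of their own. In
{\it a}-Ge, van den Berg and v.~L\"ohneysen~\cite{berg} found an excess
specific heat that a field of 6~T almost entirely removed, and they
assigned it to dangling bonds coupled by exchange. The share of such spins
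in the damping must be known before the damping can be assigned to atoms.

The starting point of this paper is the experiment of Metcalf, Liu, and
Pohl~\cite{mlp}. They found that fields up to 6~T change the internal
friction of an e-beam {\it a}-Si film by less than 8\% between 1.5 and
20~K, and inferred that the damping is mainly atomic. To our knowledge this
is still the best direct limit. Later evidence agrees with it but is
indirect. The linear specific heat of {\it a}-Si does not depend on field
up to 8~T~\cite{mr26}, and the mechanical loss follows the atomic density
of the films rather than their spin density~\cite{queen,mr21}. The field
experiment, however, limits only a {\em change} of the damping. To limit
the damping itself one has to assume that the field suppresses the spin
relaxation. At 20~K the Zeeman energy in 6~T is less than half the thermal
energy, and we shall see that the assumption can fail even as $T\to0$.

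To avoid this assumption, we derive a limit on the damping itself, which
requires no knowledge of the many-spin spectrum or of the relaxation times.
No new measurement is reported. Consider $N$ spins $\frac12$, of density
$n$, at frozen random positions, with
\begin{equation}
H=\sum_{i<j}J(r_{ij})P_{ij}+H_0,\qquad
P_{ij}={\bf S}_i\!\cdot{\bf S}_j+\tfrac34 .
\label{ham}
\end{equation}
This is the usual model of a random antiferromagnet~\cite{bhatt}. The term
$H_0$ contains the Zeeman energy and any other bounded term that does not
depend on the positions, such as hyperfine coupling. We assume that $J(r)$
has two continuous derivatives on $[0,\infty)$, that $J$, $J'$, and $J''$
decay at least exponentially, and that
\begin{equation}
J\ge0,\qquad J'\le0,\qquad J''\ge0 .
\label{convex}
\end{equation}
The only property of the triplet projector needed for the upper limits is
$0\le P_{ij}\le1$. Ferromagnetic bonds are therefore included by replacing
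$P_{ij}$ with $1-P_{ij}$. The function $J$ may also differ from pair to
pair, provided that it is chosen independently of the positions. A bar will
denote the average over the disorder and $\langle\cdot\rangle$ the thermal
average. We define
\begin{equation}
\kB\theta=\frac1{2N}\sum_{i<j}\ov{J(r_{ij})} .
\label{theta}
\end{equation}
For antiferromagnetic bonds, $\theta$ is the Weiss temperature in the
high-temperature susceptibility $C/(T+\theta)$. Shear changes the distances
$r_{ij}$ and so couples to the spins by exchange striction~\cite{luethi}.
Our main result is that the mean relaxational damping of independently and
uniformly placed spins obeys
\begin{equation}
\Qs\le\frac45\,\frac{n\kB\theta}{G}
\label{main}
\end{equation}
at every density, temperature, field, and frequency. Here $G$ is the shear
modulus of the solid.

The derivation rests on the fact that shear does not change the statistics
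of random points. Its ingredients are known in other settings. The division
of an elastic constant into a Born term and a fluctuation term is that of
Squire, Holt, and Hoover~\cite{squire}, and the two terms cancel for the
shear of an equilibrium liquid~\cite{zwanzig}. A symmetry of quenched
disorder was used to fix a response function by Schulz {\it et
al.}~\cite{schulz}. Susceptibilities were bounded by integration over a
random parameter by Wegner~\cite{wegner} and by Aizenman and
Wehr~\cite{aw}. We have not found eq.~(\ref{main}), or its extensions below,
in the literature.

We first reduce the damping to a static quantity. Let the solid be
displaced along $x$ by $\epsilon f(y)$. The stored elastic energy is
$\frac12G\Omega\epsilon^2$, with $\Omega=\int f'(y)^2\,d^3r$, and the spin
Hamiltonian becomes $H+\epsilon V+\frac12\epsilon^2W+\cdots$. At
$\epsilon=0$ the spin free energy has the derivatives
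\begin{equation}
F'=\langle V\rangle,\qquad F''=\langle W\rangle-\chi ,
\label{free}
\end{equation}
where
\begin{equation}
\chi=\sum_{k,l}\big|(V-\langle V\rangle)_{kl}\big|^2\,
\frac{p_k-p_l}{E_l-E_k} .
\label{chi}
\end{equation}
The $E_k$ are the eigenvalues of $H$ and the $p_k$ their Boltzmann
probabilities. For equal energies the fraction means $\beta p_k$, with
$\beta=1/\kB T$. The fraction always lies between 0 and
$\beta(p_k+p_l)/2$. Hence $\chi$ is a nonnegative quadratic form in $V$,
and $\chi\le\beta\|V\|^2$. The relaxation strength is
$\Delta=\ov\chi/G\Omega$.

As in the theory of tunneling states~\cite{jaeckle}, we assume that the
spins start in equilibrium and that weak coupling to phonons drives the
populations toward the instantaneous equilibrium. The rates obey detailed
balance but are otherwise arbitrary. Write the populations as
$p_k(1+\phi_k)$, and let $v_k=V_{kk}-\langle V\rangle$. To first order,
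$\dot\phi=-\Lambda(\phi+\beta\epsilon v)$. By detailed balance, $\Lambda$
is self-adjoint and nonnegative in the scalar product with weights $p_k$.
Let its normalized eigenvectors be $e_\mu$ and its eigenvalues
$1/\tau_\mu$, and put $\chi_\mu=\beta(v,e_\mu)^2$. For
$\epsilon\propto e^{-i\omega t}$ the populations then change
$\langle V\rangle$ by $-\epsilon\sum_\mu\chi_\mu/(1-i\omega\tau_\mu)$. The
sum $\sum_\mu\chi_\mu=\beta\sum_kp_kv_k^2$ is the diagonal part of
eq.~(\ref{chi}) and cannot exceed $\chi$. Therefore
\begin{equation}
\Qs=\frac1{G\Omega}\,\ov{\sum_\mu\chi_\mu
\frac{\omega\tau_\mu}{1+\omega^2\tau_\mu^2}}\le\frac\Delta2 .
\label{debye}
\end{equation}
Resonant absorption adds to the loss response the term
$\pi\sum_{E_l>E_k}|V_{kl}|^2(p_k-p_l)\,\delta(\hbar\omega-E_l+E_k)$. Its
integral over $d\omega/\omega$ is $\pi/2$ times the part of
eq.~(\ref{chi}) with $E_k\ne E_l$. The two kinds of loss together thus obey
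$\int_0^\infty Q^{-1}d\omega/\omega\le\pi\Delta/2$. When resonant loss is
included, the limit $\Delta/2$ still holds for the logarithmic average over
any band that spans a factor $e^\pi\approx23$ in frequency.

To bound $\Delta$, place the spins independently and uniformly in a
periodic cube of side $L$, and sum each interaction over the periodic
images. Let $f$ be continuously differentiable with period $L$, as for a
transverse sound wave. The map $x\to x+\epsilon f(y)$ carries the cube onto
itself and preserves volume. The strained positions thus have the same
distribution as the unstrained ones, and $\ov{F(\epsilon)}$ does not depend
on $\epsilon$. A pair with separation ${\bf r}=(x,y,z)$ undergoes the
relative displacement $\epsilon\delta$, where $\delta=f(y_i)-f(y_j)$. Since
$|\delta|\le|y|\max|f'|$, the operators $V$ and $W$ are bounded uniformly in
the positions and in $\epsilon$. We may therefore differentiate under the
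average, and eq.~(\ref{free}) gives the exact sum rule
\begin{equation}
\ov\chi=\ov{\langle W\rangle}
=\sum_{i<j}\ov{\delta^2\,\partial_x^2J\,\langle P_{ij}\rangle} .
\label{sumrule}
\end{equation}
Temperature, field, and all correlations between the spins now enter only
through $\langle P_{ij}\rangle$, which lies between 0 and 1. By
eq.~(\ref{convex}),
\begin{equation}
\partial_x^2J=\frac{x^2}{r^2}J''+\frac{y^2+z^2}{r^3}J'
\le\frac{x^2}{r^2}J'' .
\label{second}
\end{equation}
The last expression is nonnegative, so after inserting it we may replace
$\langle P_{ij}\rangle$ by 1. The Schwarz inequality gives
$\int_0^L[f(Y+y)-f(Y)]^2dY\le y^2\int_0^Lf'^2dY$. The angular average of
$x^2y^2/r^4$ is $1/15$. Each pair therefore contributes at most
\begin{equation}
\frac{\Omega}{L^6}\,\frac{4\pi}{15}\int_0^\infty r^4J''dr
=\frac45\,\frac{\Omega}{L^6}\int J\,d^3r
=\frac45\,\frac{\Omega}{L^3}\,\ov J ,
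\label{pair}
\end{equation}
where two integrations by parts gave $\int r^4J''dr=12\int r^2J\,dr$.
Summing over the pairs with eq.~(\ref{theta}), we find
$\Delta\le\frac85n\kB\theta/G$ for every $N$ and $L$. With
eq.~(\ref{debye}), this proves eq.~(\ref{main}).

Dangling bonds need not be spread uniformly. They may gather in clusters,
for instance near voids. We therefore also consider clusters of $m$ spins,
with all interactions inside a cluster kept and those between clusters
omitted. Let the relative coordinates in a cluster have a positive,
continuously differentiable probability density $\Phi$. The uniform shear
$f(y)=y$ is generated by $D=\sum_iy_i\,\partial/\partial x_i$, and
$s=D\ln\Phi$ measures how the shear changes this distribution. We assume
that $\ov{|s|}$ is finite and make two further assumptions. First, each
separation ${\bf r}_{ij}$ has an isotropic, continuously differentiable
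density $\rho(r)$ that does not increase with $r$. Second, the variance of
$s$ at any fixed ${\bf r}_{ij}$ is at most a number $I$. We shall show that
\begin{equation}
\Qs\le\left(\frac45+\frac{\sqrt I}{\pi}\right)\frac{n\kB\theta}{G} .
\label{cluster}
\end{equation}
For example, let the positions be drawn independently from an isotropic
Gaussian of width $b$. An orthogonal transformation turns the relative
coordinates into $m-1$ independent Gaussian vectors ${\bf u}_k$ of the same
width, with ${\bf u}_1={\bf r}_{ij}/\sqrt2$. Then
$s=-\sum_ku_{kx}u_{ky}/b^2$, so that $I=m-2$ however tight the cluster is.
For a mixture of cluster types, eq.~(\ref{cluster}) holds with the largest
$I$.

The flow generated by $D$ preserves volume, and $DF$ and $D^2F$ are
bounded. Integration by parts therefore gives $\ov{D^2F}=-\ov{s\,DF}$. For
one cluster, eq.~(\ref{sumrule}) is replaced by
\begin{equation}
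\ov\chi=\sum_{i<j}\ov{\big(D^2J+s\,DJ\big)\langle P_{ij}\rangle} ,
\label{sumrule2}
\end{equation}
with $DJ=xyJ'/r$ and $D^2J=y^2\partial_x^2J$. The same integration by
parts, applied to an arbitrary test function of ${\bf r}_{ij}$, shows that
the mean of $s$ at fixed ${\bf r}_{ij}$ is
$s_0=D\ln\rho=xy\rho'/(r\rho)$. We shall also need
\begin{equation}
\ov{r|J'|}=4\pi\int_0^\infty J\,(r^3\rho)'\,dr\le3\,\ov J ,
\label{virial}
\end{equation}
which follows from $\rho'\le0$. Now split $s$ into $s_0$ and $s-s_0$. By
eq.~(\ref{second}),
\[
D^2J+s_0DJ\le\frac{x^2y^2}{r^2}\left(J''+\frac{\rho'}{\rho}J'\right).
\]
The right side is nonnegative, so $\langle P_{ij}\rangle$ may again be
replaced by 1. This part contributes at most
\begin{equation}
\frac{4\pi}{15}\int_0^\infty r^4(\rho J')'\,dr
=\frac4{15}\,\ov{r|J'|}\le\frac45\,\ov J .
\end{equation}
In the remaining part, $(s-s_0)DJ$ has zero mean. We may therefore replace
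$\langle P_{ij}\rangle$ by $\langle P_{ij}\rangle-\frac12$, whose magnitude
is at most $\frac12$. At fixed ${\bf r}_{ij}$ the mean of $|s-s_0|$ is at
most $\sqrt I$, and the angular average of $|xy|/r^2$ is $2/(3\pi)$. This
part contributes at most
\begin{equation}
\frac12\sqrt I\,\frac2{3\pi}\,\ov{r|J'|}\le\frac{\sqrt I}{\pi}\,\ov J .
\end{equation}
Summing over pairs and clusters, and using eqs.~(\ref{theta}) and
(\ref{debye}), proves eq.~(\ref{cluster}).

The coefficient $\frac45$ cannot be lowered. Take $m=2$, for which $I=0$.
Let $J$ have a finite range, and let $\rho$ be constant over that range. If
$H_0$ is a Zeeman term with splitting $h=g\mu_{\rm B}B$, the triplet
probability is
\[
P(r)=\frac1{1+e^{\beta[J(r)-J_*]}},\quad
J_*=\kB T\ln(1+2\cosh\beta h).
\]
The angular average of $D^2J$ is $(r^4J')'/(15r^2)$, and
eq.~(\ref{sumrule2}) becomes
\begin{equation}
\ov\chi=\frac{4\pi\rho}{15}\int_0^\infty r^4|J'|\,\frac{dP}{dr}\,dr .
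\label{dimer}
\end{equation}
As $T\to0$, $P$ becomes a step at the distance $r_h$ for which $J=h$, and
$\ov\chi\to(4\pi\rho/15)\,r_h^4|J'(r_h)|$. Now choose $J=c(R-r)$ for $r<R$
and zero beyond, with the corner rounded within the region where $J<h$. As
$h\to0$ we have $r_h\to R$ and $\ov J\to4\pi\rho cR^4/12$, so that
$\ov\chi/\ov J\to\frac45$. For a pair, $V$ commutes with $H$, and
eq.~(\ref{debye}) is an equality if every relaxation time is $1/\omega$.
The same limit is reached in the periodic cube with $N=2$,
$f=\sin(2\pi y/L)$, and $L\to\infty$.

Equation~(\ref{dimer}) also shows why a field is an unreliable probe of
these spins. The pairs that relax are those with $J$ within about $\kB T$ of
$J_*$, and the field only moves this window to more strongly coupled pairs.
As $T\to0$ their relaxation strength vanishes in zero field, whereas it
stays positive for $0<h<J(0)$. Here the field creates relaxation instead of
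removing it.

Strain may also act on the spins through the disordered surroundings of
each site. For uniformly placed spins, we describe this by adding
$\sum_if'(y_i)V_i$ to $V$. Each $V_i$ is linear in random coefficients of
zero mean, which are independent of each other and of $H$. Because $\chi$
is a quadratic form, all cross terms vanish on averaging. An average over a
common translation of the spins replaces $f'(y_i)^2$ by $\Omega/L^3$. Each
such coupling therefore adds $n\,\ov{\chi[V_i]}/2G$ to the limit on $\Qs$,
where $\chi[V_i]$ is eq.~(\ref{chi}) evaluated for $V_i$. We treat three
couplings, taking from now on
\begin{equation}
J(r)=J_0e^{-2r/a} .
\label{expo}
\end{equation}

First, a site may undergo a nonaffine displacement $\boldsymbol\xi_i$ per
unit strain, with variance $\xi^2$ in each direction. Then
$V_i=\boldsymbol\xi_i\cdot\nabla_iH$. Since $F$ is periodic in ${\bf r}_i$,
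the mean of $\nabla_i^2F$ vanishes. With $\nabla^2J\le J''=4J/a^2$ and
$\sum_j\ov J=4\kB\theta$, we obtain
\[
\ov{\chi[V_i]}=\xi^2\sum_j\ov{\nabla^2J\,\langle P_{ij}\rangle}
\le16\,\frac{\xi^2}{a^2}\,\kB\theta .
\]

Second, strain may distort the orbital. Let the exchange be
$e^{t_i+t_j}J(r_{ij})$, where the $t_i$ are independent and have a Gaussian
density $q(t)$ of width $\sigma$. The limits already derived hold at fixed
$t_i$, and hence after averaging. Let unit strain shift $t_i$ by a random
amount of variance $\eta^2$. The operator $K=\partial H/\partial t_i$ equals
$\partial^2H/\partial t_i^2$, so an integration by parts in $t_i$ gives
$\ov{\chi[K]}=\ov{(1+q'/q)\langle K\rangle}$. Moreover,
$0\le\langle K\rangle\le e^{t_i}\sum_je^{t_j}J(r_{ij})$. The positive part
of $(e^tq)'$ integrates to the maximum of $e^tq$, which is
$\ov{e^t}/(\sigma\sqrt{2\pi})$. Hence
$\ov{\chi[V_i]}\le4\eta^2\kB\theta/(\sigma\sqrt{2\pi})$.

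Third, unit strain may change the $g$ tensor, so that
$V_i=\mu_{\rm B}B\,{\bf g}'_i\cdot{\bf S}_i$, where ${\bf g}'_i$ has mean
square $g'^2$. Here the inequality $\chi\le\beta\|V_i\|^2$ is sufficient.
With all three couplings,
\begin{equation}
\Qs\le\left(\frac45+\frac{8\xi^2}{a^2}
+\sqrt{\frac2\pi}\,\frac{\eta^2}{\sigma}\right)\frac{n\kB\theta}{G}
+\frac{n(g'\mu_{\rm B}B)^2}{8G\kB T} .
\label{full}
\end{equation}

\begin{table}[t]
\caption{Upper limit from eq.~(\ref{main}) on the share of the spins in the
measured damping $Q^{-1}$, for $J_0=2.3$~eV and two decay lengths $a$. A
share of 8\% would require a Weiss temperature of at least $\theta_8$. The
last three films, labeled by growth temperature, are the 300~nm films of
Ref.~\onlinecite{mr21}. For them $n$ is the reported number of spins per
gram times the mass density. For the first film $n$ is assumed.}
\label{table}
\begin{ruledtabular}
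\begin{tabular}{lcccccc}
Film & $n$ & $G$ & $Q^{-1}$ & $\theta_8$ & \multicolumn{2}{c}{Share (\%)}\\
 & ($10^{18}$/cm$^3$) & (GPa) & ($10^{-6}$) & (K) & 1 nm & 0.25 nm\\
\hline
Ref.~\onlinecite{mlp} & 7 & 36.3 & 85 & 3200 & 0.37 & 0.0058\\
50$^\circ$C & 4.24 & 36.8 & 140 & 8800 & 0.081 & 0.0013\\
225$^\circ$C & 3.67 & 48.7 & 43.1 & 4100 & 0.15 & 0.0024\\
425$^\circ$C & 2.76 & 61.3 & 4.1 & 660 & 0.71 & 0.011\\
\end{tabular}
\end{ruledtabular}
\end{table}

For a numerical comparison we need $n$ and $\theta$. Molina-Ruiz {\it et
al.}~\cite{mr21} report the spin density, shear modulus, and damping of the
e-beam films in Table~\ref{table}. No spin density was given for the film
of Ref.~\onlinecite{mlp}. For it we assume
$n=7\times10^{18}$~cm$^{-3}$, which is above all the values in
Ref.~\onlinecite{mr21} and above the range
$(5.1$--$6.7)\times10^{18}$~cm$^{-3}$ of Queen {\it et al.}~\cite{queen}. A
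Curie--Weiss fit at low temperature would underestimate $\theta$, because
strongly coupled pairs are then frozen into singlets. We use
eq.~(\ref{expo}) instead, which for a large sample gives
$\kB\theta=\frac\pi4na^3J_0$. For $J_0$ we adopt 2.3~eV, the energy of a
Si--Si bond. Vi\v{s}\v{c}or~\cite{viscor} deduced from the absence of
exchange narrowing that the decay length of the dangling-bond wave function
is less than 0.25~nm. We give results for this length and for $a=1$~nm,
which raises $\theta$ by a factor of 64.

Even for $a=1$~nm, where $\theta=147$~K, the spins in the film of
Ref.~\onlinecite{mlp} give $\Qs\le3.2\times10^{-7}$. This is less than
0.4\% of its measured damping, and more than 20 times below the
experimental limit. For $a=0.25$~nm the share is below 0.006\%. For the
three films whose spin density was measured, the share stays below 1\%,
although the damping of the last one is 20 times smaller than that of
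Ref.~\onlinecite{mlp}. All the shares scale as $n^2a^3J_0$.

The limit remains small for clusters and with the additional couplings, as
we illustrate for the first film. For Gaussian clusters of up to 100 spins,
the coefficient in eq.~(\ref{cluster}) is below 4, and a share of 8\% would
require $\theta>600$~K. Clusters that 6~T can polarize completely are
coupled far more weakly. Reversing spin $i$ in the polarized state changes
the mean energy by $h-\frac12\sum_jJ(r_{ij})$. This cannot be negative if
the polarized state is the ground state, and hence $\kB\theta\le h/2$, or
about 4~K. At that value the limit is 0.05\%. In eq.~(\ref{full}), the
illustrative values $\xi=0.25$~nm, $\eta=3$, and $\sigma=1$ give 0.12\% for
$a=0.25$~nm, and 4\% if they are combined with $a=1$~nm. At 6~T and 1.5~K
the last term is below 0.005\% even for $g'=1$.

These numbers depend on the model and on the parameters adopted, and they
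do not replace a measurement. We have omitted the magnetic dipole
interaction, whose typical strength at these densities is about 20~$\mu$K.
More important, we have kept every electron on its site. An electron that
tunnels between two sites without changing its spin has the same Zeeman
energy on both, so that its damping does not depend on $B$, apart from
orbital effects. Such charge transfer is excluded neither by
eq.~(\ref{main}) nor by the field experiment.

The limit of Ref.~\onlinecite{mlp} applies to a difference between two
fields, up to 6~T and between 1.5 and 20~K. Equation~(\ref{main}) applies
to the whole exchange relaxation, at any field and temperature. Since that
contribution is nonnegative, its variation with field obeys the same limit.
For the parameters of Table~\ref{table}, it is then too small to explain
the variation of a few percent, with a maximum near 2~T, whose origin was
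left open in Ref.~\onlinecite{mlp}. We conclude that, for these parameters,
the exchange relaxation of randomly placed dangling-bond spins supplies
less than 1\% of the internal friction plateau of e-beam {\it a}-Si, in any
magnetic field.

\begin{thebibliography}{99}
\bibitem{pohl} R. O. Pohl, X. Liu, and E. Thompson, Rev. Mod. Phys.
{\bf 74}, 991 (2002).
\bibitem{phillips} W. A. Phillips, J. Low Temp. Phys. {\bf 7}, 351 (1972).
\bibitem{anderson} P. W. Anderson, B. I. Halperin, and C. M. Varma, Philos.
Mag. {\bf 25}, 1 (1972).
\bibitem{jaeckle} J. J\"ackle, Z. Phys. {\bf 257}, 212 (1972).
\bibitem{liupohl} X. Liu and R. O. Pohl, Phys. Rev. B {\bf 58}, 9067
(1998).
\bibitem{liu14} X. Liu, D. R. Queen, T. H. Metcalf, J. E. Karel, and
F. Hellman, Phys. Rev. Lett. {\bf 113}, 025503 (2014).
\bibitem{queen} D. R. Queen, X. Liu, J. Karel, H. C. Jacks, T. H. Metcalf,
and F. Hellman, J. Non-Cryst. Solids {\bf 426}, 19 (2015).
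\bibitem{berg} R. van den Berg and H. v. L\"ohneysen, Phys. Rev. Lett.
{\bf 55}, 2463 (1985).
\bibitem{mlp} T. H. Metcalf, X. Liu, and R. O. Pohl, Phys. Rev. B
{\bf 61}, 9902 (2000); arXiv:cond-mat/9911102.
\bibitem{mr26} M. Molina-Ruiz {\it et al.}, arXiv:2612.36565, and
references therein.
\bibitem{mr21} M. Molina-Ruiz, Y. J. Rosen, H. C. Jacks, M. R. Abernathy,
T. H. Metcalf, X. Liu, J. L. DuBois, and F. Hellman, arXiv:2008.07489,
Table~I.
\bibitem{bhatt} R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. {\bf 48}, 344
(1982).
\bibitem{luethi} B. L\"uthi, {\it Physical Acoustics in the Solid State}
(Springer, Berlin, 2005).
\bibitem{squire} D. R. Squire, A. C. Holt, and W. G. Hoover, Physica
{\bf 42}, 388 (1969).
\bibitem{zwanzig} R. Zwanzig and R. D. Mountain, J. Chem. Phys. {\bf 43},
4464 (1965).
\bibitem{schulz} U. Schulz, J. Villain, E. Br\'ezin, and H. Orland,
J. Stat. Phys. {\bf 51}, 1 (1988).
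\bibitem{wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{aw} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489
(1990).
\bibitem{viscor} P. Vi\v{s}\v{c}or, J. Non-Cryst. Solids {\bf 77--78}, 111
(1985).
\end{thebibliography}

\end{document}
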